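\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bk}{\mathbf k}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Trigonometric Lie algebras, covariant algebras,\\[2pt]
and affine Kac-Moody algebras: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we give a short proof of the description, due to Guo, Li, Tan
and Wang, of the trigonometric Lie algebras $\widehat X_S$ of types $A,B,C,D$
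attached to an abelian group $S$. We work in the associative algebra underlying
$\widehat A_S$. One product identity realizes all four families as covariant
algebras. For $S$ finite cyclic, one explicit homomorphism to a matrix algebra
over $\C[t,t^{-1}]$ gives the affine Kac-Moody algebras and the loop algebra
quotients, for all types and both parities of $|S|$. It also corrects the
original statement for type $C$ with $|S|\equiv 2\pmod 4$.
\end{abstract}

\section{Introduction}

The sine Lie algebra of Fairlie, Fletcher and Zachos \cite{FFZ1,FFZ2} is a
central extension of the commutator algebra of a quantum torus.
Golenishcheva-Kutuzova and Lebedev \cite{GKL1,GKL2} placed it in four series,
of types $A,B,C,D$, and related these to affine Kac-Moody algebras at special
values of the parameters. Li, Tan and Wang \cite{LTW} realized the one-parameter
series as covariant algebras of an affine Lie algebra, in the sense of
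\cite{GKK,Li}.

Guo, Li, Tan and Wang \cite{GLTW} attached Lie algebras $\widehat X_S$, for
$X=A,B,C,D$, to any abelian group $S$ with a linear character $\chi$. Their main
result describes these algebras, and it has two halves. First, $\widehat X_S$ is
a covariant algebra of the affinization of an explicit algebra $\LL_S$
(\cite{GLTW}, Theorem 4.5 and Propositions 4.7--4.9). Second, let $S$ be finite
cyclic and $\chi$ faithful. If $|S|=2l+1$, then $\widehat A_S$ is
$\widehat{\gl}_{2l+1}$, the algebras $\widehat B_S\cong\widehat C_S$ are of type
$A_{2l}^{(2)}$ up to a Heisenberg algebra, and $\widehat D_S$ is of type
$B_l^{(1)}$. If $|S|=2l$, then $\widehat X_S$ maps onto a classical loop algebra,
with an explicit kernel (\cite{GLTW}, Theorems 5.3, 5.8, 5.15 and 5.19).
In this paper, we prove both halves directly and independently of each other,
using no result of \cite{GLTW}.

We now describe the argument. For the first half, the computation made for type
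$A$ in \cite{LTW,GLTW} is carried out for the associative product. This single
identity gives the commutator and the central term, and the other types follow
by applying $1+\tau$ for an involution $\tau$ (Theorem \ref{thm-cov}).

The larger saving is in the second half. For odd order, the proof in
\cite{GLTW} starts from the covariant realization, identifies $\LL_S$ with a
matrix algebra, passes from covariants to invariants, and removes inner twists
by means of matrix logarithms. For even order it uses another construction, in
which the images are found type by type from relations among spanning vectors
and dimension counts, and are then untwisted again. We replace all of this by the map
$$\theta(A_{r,m})=q^{rm}Q^rP^m,\qquad q=\chi(1),$$
where $Q$ is the clock matrix and $P$ is the shift matrix \emph{with the loop
variable $t$ in its corner entry}. The image of $\theta$ is a full matrix algebra
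over $\C[t,t^{-1}]$, so nothing has to be untwisted. The involutions of types $C$
and $D$ become transposition in the antidiagonal, up to signs, and this is checked
on the two generators. The types can then be read off (Theorems \ref{thm-odd}
and \ref{thm-even}). The only outside fact we use is the loop realization of
affine Kac-Moody algebras.

The ingredients of $\theta$ are classical. Clock and shift matrices give the
trigonometric bases of \cite{FFZ2}, and they appear, without the corner $t$, in the
even case of \cite{GLTW}. The matrix $P$ is the cyclic element of the principal
realization \cite{KKLW}. For type $A$ and odd order, our argument is the familiar
passage from the principal to the homogeneous picture of $\widehat{\gl}_n$
(cf. \cite{BGT} and \cite[Theorem 8.5]{Kac}). Our contribution is to use this
passage as the whole proof, for all types and both parities.

Two qualifications are needed. One clause of \cite[Theorem 5.15]{GLTW} is false
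as stated: for type $C$ and $|S|=2l$ with $l$ odd, the map given there is not
onto. We prove the corrected statement, in which the image is a twisted loop
algebra (see Remark \ref{rem-compare}). Also, \cite{GLTW} obtains a correspondence
with equivariant quasi modules by combining the first half with a general theorem
of Li \cite{Li}. We record it as Corollary \ref{cor-modules}, deduced in the same
way. We do not reprove Li's theorem, and nothing else here depends on it.

The sections are arranged as follows. Section 2 constructs $\widehat X_S$ from an
associative algebra. Section 3 reviews covariant algebras and quasi modules.
Section 4 proves the covariant realization, and Section 5 treats finite cyclic groups.

\section{Lie algebras $\widehat X_S$}

In this section, we obtain the algebras of \cite{GLTW} from an associative algebra
with a trace and a derivation. All algebras are over $\C$. We begin with a standard
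construction.

\begin{lem}\label{lem-ext}
Let $R$ be an associative algebra, $f$ a linear functional with $f(xy)=f(yx)$, and
$d$ a derivation with $fd=0$. Then $R\oplus\C\bc$ is a Lie algebra with $\bc$ central and
$$[x,y]=xy-yx+f(d(x)y)\,\bc\qquad\text{for }x,y\in R.$$
If $*$ is an anti-involution of $R$ which preserves $f$ and commutes with $d$, then
$x\mapsto -x^*$, $\bc\mapsto\bc$ is an automorphism of this Lie algebra.
\end{lem}

\begin{proof}
Put $\omega(x,y)=f(d(x)y)$. Then $\omega(x,y)+\omega(y,x)=fd(xy)=0$ and
$$\omega(xy,z)+\omega(yz,x)+\omega(zx,y)=2fd(xyz)=0.$$
Subtracting the same identity with $x$ and $y$ exchanged gives the cocycle condition.
Finally, $\omega(x^*,y^*)=f((y\,d(x))^*)=\omega(x,y)$.
\end{proof}

Fix an additive abelian group $S$ and a homomorphism $\chi:S\to\C^\times$. Let
$\TT_S$ have basis $A_{\alpha,m}$ $(\alpha\in S,\ m\in\Z)$ and product
\begin{equation}\label{product}
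A_{\alpha,m}A_{\beta,k}=\chi(m\beta-k\alpha)A_{\alpha+\beta,m+k}.
\end{equation}
It is associative because the coefficient is a bicharacter of $S\times\Z$. Set
$$f(A_{\alpha,m})=\delta_{\alpha,0}\delta_{m,0},\qquad d(A_{\alpha,m})=mA_{\alpha,m}.$$
Lemma \ref{lem-ext} gives a Lie algebra $\widehat A_S=\TT_S\oplus\C\bc$ with
$$[A_{\alpha,m},A_{\beta,k}]=\bigl(\chi(m\beta-k\alpha)-\chi(k\alpha-m\beta)\bigr)
A_{\alpha+\beta,m+k}+m\delta_{\alpha+\beta,0}\delta_{m+k,0}\,\bc .$$
This is a full multiplication table, so it is also a presentation, namely the one
by which \cite{GLTW} defines $\widehat A_S$.

\begin{de}\label{def-X}
To $X=B,C,D,D'$ assign the pairs
$$(\epsilon,\kappa)=(-1,0),\quad(-1,1),\quad(1,1),\quad(1,0),$$
respectively. By (\ref{product}), the formula
\begin{equation}\label{star}
A_{\alpha,m}^*=\epsilon^m\chi(2\kappa\alpha)A_{-\alpha,m}
\end{equation}
defines an anti-involution of $\TT_S$ which preserves $f$ and commutes with $d$. Let
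$\tau_X$ be the resulting involution of $\widehat A_S$, and let $\widehat X_S$ be its
fixed-point subalgebra. It is spanned by $\bc$ and the elements
$X_{\alpha,m}=(1+\tau_X)A_{\alpha,m}$.
\end{de}

Type $D'$ is only a second normalization of type $D$. Indeed, the automorphism
$\sigma:A_{\alpha,m}\mapsto\chi(\alpha)A_{\alpha,m}$, $\bc\mapsto\bc$ satisfies
$\sigma\tau_C=\tau_B\sigma$ and $\sigma\tau_D=\tau_{D'}\sigma$. Hence
\begin{equation}\label{sigma}
\sigma(\widehat C_S)=\widehat B_S,\qquad \sigma(\widehat D_S)=\widehat{D'}_S,\qquad
\sigma(D_{\alpha,m})=\chi(\alpha)D'_{\alpha,m}.
\end{equation}

\section{Covariant algebras and equivariant quasi modules}

In this section, we fix terminology, following \cite{Li}. Let $\g$ be a Lie algebra
with a symmetric invariant form $\langle\cdot,\cdot\rangle$, and write
$L(\g)=\g\otimes\C[t,t^{-1}]$. The affine Lie algebra $\widehat\g=L(\g)\oplus\C\bk$ has
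$\bk$ central and
$$[at^m,bt^k]=[a,b]t^{m+k}+m\delta_{m+k,0}\langle a,b\rangle\bk .$$
Let $\Gamma$ be a group of automorphisms of $\g$ preserving the form, such that for
given $a,b$ both $[ga,b]$ and $\langle ga,b\rangle$ vanish for almost all $g\in\Gamma$.
Given a linear character $\phi$ of $\Gamma$, let $\Gamma$ act on $\widehat\g$ by
$g(at^m)=\phi(g)^m(ga)t^m$ and $g\bk=\bk$. Put
$$[u,v]_\Gamma=\sum_{g\in\Gamma}[gu,v],\qquad
I_\Gamma={\rm span}\{gu-u\mid g\in\Gamma,\ u\in\widehat\g\}.$$
The \emph{covariant algebra} $\widehat\g[\Gamma]$ is $\widehat\g/I_\Gamma$ with the
bracket induced by $[\cdot,\cdot]_\Gamma$. To identify it with a Lie algebra $K$, it is
enough to find a linear surjection $\widehat\g\to K$ with kernel $I_\Gamma$ which takes
$[\cdot,\cdot]_\Gamma$ to the bracket of $K$. Such a map also proves that the induced
bracket is well defined.

The rest of this section is needed only for Corollary \ref{cor-modules}. Let $\bar\g$
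be the quotient of $\g$ by the span of all $ha-a$ with $h\in\ker\phi$. It carries the
bracket $\sum_{h\in\ker\phi}[ha,b]$ and the form $\sum_{h\in\ker\phi}\langle ha,b\rangle$.
Write $V(\bar\g,\ell)$ for its universal affine vertex algebra of level $\ell\in\C$, and
$L(0)$ for the degree operator. A \emph{quasi module} $(W,Y_W)$ is defined like a module,
except that each Jacobi identity need hold only after multiplication by a nonzero
polynomial in $x_1,x_2$. It is \emph{$(\Gamma,\phi)$-equivariant} if
$$Y_W(\phi(g)^{-L(0)}gv,x)=Y_W(v,\phi(g)x)\qquad\text{for }g\in\Gamma$$
and each $[Y_W(u,x_1),Y_W(v,x_2)]$ is killed by a product of factors $x_1-\lambda x_2$
with $\lambda\in\phi(\Gamma)$. A $\widehat\g[\Gamma]$-module is \emph{restricted of level
$\ell$} if $\bk$ acts as $\ell$ and, for each $a\in\g$, each vector is killed by $at^m$
for all large $m$.

\begin{thm}[{\cite[Theorem 4.9]{Li}}]\label{thm-Li}
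On a vector space $W$, the structures of a restricted $\widehat\g[\Gamma]$-module of
level $\ell$ correspond bijectively to those of a $(\Gamma,\phi)$-equivariant quasi
$V(\bar\g,\ell)$-module, by $Y_W(\bar a,x)=\sum_{m\in\Z}(at^m)x^{-m-1}$ for $a\in\g$.
\end{thm}

\section{Lie algebras $\widehat X_S$ as covariant algebras}

In this section, $S$ and $\chi$ are arbitrary. Following \cite{GLTW}, let $\LL_S$ have
basis $L_{\alpha,\beta}$ $(\alpha,\beta\in S)$ and product
\begin{equation}\label{LS}
L_{\alpha,\beta}L_{\mu,\nu}=\delta_{\beta-\alpha,\,\nu+\mu}L_{\alpha+\mu,\alpha+\nu}.
\end{equation}
Regard $L_{\alpha,\beta}$ as an arrow with label $\alpha$ from $\beta-\alpha$ to
$\beta+\alpha$. Then (\ref{LS}) composes arrows and adds their labels, so it is
associative. With $f_0(L_{\alpha,\beta})=\delta_{\alpha,0}$, the form
$\langle a,b\rangle=f_0(ab)$ satisfies
$\langle L_{\alpha,\beta},L_{\mu,\nu}\rangle=\delta_{\alpha+\mu,0}\delta_{\beta,\nu}$.
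It is therefore symmetric, and invariant for the commutator bracket.

Translating arrows is an automorphism of $\LL_S$, and reversing them is an
anti-automorphism. So for $\gamma\in S$ and $X\ne A$ we have commuting Lie algebra
automorphisms
$$\gamma:L_{\alpha,\beta}\mapsto L_{\alpha,\beta+\gamma},\qquad
\rho_X:L_{\alpha,\beta}\mapsto-\chi(2\kappa\alpha)L_{-\alpha,\beta},$$
which preserve the form. Put $(\Gamma_A,\phi_A)=(S,\chi)$. For $X\neq A$ put
$\Gamma_X=S\times\langle\rho_X\rangle$, and extend $\chi$ to $\phi_X$ by
$\phi_X(\rho_X)=\epsilon$. The finiteness condition of Section 3 holds by (\ref{LS}), and
$\Gamma_X$ acts on $\widehat{\LL_S}$ as described there. Define a linear map
$$p:\widehat{\LL_S}\to\widehat A_S,\qquad
p(L_{\alpha,\beta}t^m)=\chi(-m\beta)A_{\alpha,m},\qquad p(\bk)=\bc .$$
By (\ref{star}), we have $p\rho_X=\tau_Xp$.

\begin{lem}\label{lem-p}
The map $p$ is onto, has kernel $I_S$, and satisfies $p([u,v]_S)=[pu,pv]$.
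\end{lem}

\begin{proof}
We have $p(\gamma u)=p(u)$ for $\gamma\in S$. Modulo $I_S$, the space $\widehat{\LL_S}$ is
spanned by $\bk$ and the $L_{\alpha,0}t^m$, which $p$ sends to a basis. This proves the
first two claims.

Let $u=L_{\alpha,\beta}t^m$ and $v=L_{\mu,\nu}t^k$. In $\LL_S[t,t^{-1}]$ the product
$(\gamma u)v$ vanishes unless $\gamma$ equals $\gamma_0=\alpha+\mu+\nu-\beta$. Thus
\begin{equation}\label{key}
\sum_{\gamma\in S}p((\gamma u)v)=\chi\bigl(m\gamma_0-(m+k)(\alpha+\nu)\bigr)A_{\alpha+\mu,m+k}
=p(u)p(v).
\end{equation}
As $p$ is $S$-invariant, also
$\sum_\gamma p(v(\gamma u))=\sum_\gamma p((\gamma v)u)=p(v)p(u)$. The coefficient of $\bk$ in
$[\gamma u,v]$ is $m\,f(p((\gamma u)v))$, and by (\ref{key}) these coefficients add up to
$f(d(pu)\,pv)$. These are the three terms of $[pu,pv]$.
\end{proof}

Let $\mathfrak d$ be the fixed-point subalgebra of $\rho_{D'}$ in $\LL_S$. It is spanned by
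the elements $L^\tau_{\alpha,\beta}=L_{\alpha,\beta}-L_{-\alpha,\beta}$.

\begin{thm}\label{thm-cov}
For each type $X$ there is an isomorphism $\widehat X_S\cong\widehat{\LL_S}[\Gamma_X]$ with
$X_{\alpha,m}\mapsto L_{\alpha,0}t^m$. It sends $\bc$ to $\bk$ if $X=A$, and to $\frac12\bk$
otherwise. There is also an isomorphism $\widehat D_S\cong\widehat{\mathfrak d}[S]$ with
$D_{\alpha,m}\mapsto\chi(\alpha)L^\tau_{\alpha,0}t^m$ and $\bc\mapsto\bk$.
\end{thm}

\begin{proof}
Type $A$ is Lemma \ref{lem-p}. For $X\ne A$, the map $p_X=(1+\tau_X)p$ is onto
$\widehat X_S$, and it sends $L_{\alpha,0}t^m$ to $X_{\alpha,m}$ and $\bk$ to $2\bc$. Since
$\ker(1+\tau_X)={\rm im}(1-\tau_X)$, its kernel is $I_S+{\rm im}(1-\rho_X)=I_{\Gamma_X}$.
Since $[u,v]_{\Gamma_X}=[u+\rho_Xu,v]_S$ and $\tau_X$ fixes $p_Xu$,
$$p_X([u,v]_{\Gamma_X})=(1+\tau_X)[p_Xu,pv]=[p_Xu,p_Xv].$$

For the last claim, $\frac12(1+\rho_{D'})$ is a projection of $\widehat{\LL_S}$ onto
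$\widehat{\mathfrak d}$ which commutes with $S$. Hence $p$ maps $\widehat{\mathfrak d}$ onto
$\widehat{D'}_S$, with kernel spanned by the $\gamma u-u$ for $u\in\widehat{\mathfrak d}$. So
$\widehat{\mathfrak d}[S]\cong\widehat{D'}_S$, and (\ref{sigma}) finishes the proof.
\end{proof}

Put $X_\alpha(x)=\sum_mX_{\alpha,m}x^{-m-1}$. An $\widehat X_S$-module $W$ is restricted of
level $\ell$ if $\bc$ acts as $\ell$ and $X_\alpha(x)w\in W((x))$ for all $\alpha\in S$,
$w\in W$. Under the first isomorphism above, $L_{\alpha,\beta}t^m$ corresponds to
$\chi(-m\beta)X_{\alpha,m}$. Substituting into Theorem \ref{thm-Li} gives:

\begin{coro}\label{cor-modules}
Let $\ell_A=\ell$, and $\ell_X=2\ell$ for $X\neq A$. Restricted $\widehat X_S$-modules of
level $\ell$ correspond to $(\Gamma_X,\phi_X)$-equivariant quasi
$V(\overline{\LL_S},\ell_X)$-modules, by
$$Y_W(\bar L_{\alpha,\beta},x)=\chi(\beta)X_\alpha(\chi(\beta)x).$$
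Restricted $\widehat D_S$-modules of level $\ell$ also correspond to $(S,\chi)$-equivariant
quasi $V(\bar{\mathfrak d},\ell)$-modules, by
$Y_W(\bar L^\tau_{\alpha,\beta},x)=\chi(\beta-\alpha)D_\alpha(\chi(\beta)x)$.
\end{coro}

This covers \cite[Theorems 4.11--4.14]{GLTW}. The formula printed in Theorem 4.13 there is
the case $X=D'$, transported by (\ref{sigma}). In Theorem 4.14 there, $\mathfrak d$ should be
read as $\bar{\mathfrak d}$ if $\chi$ is not faithful.

\section{Lie algebras $\widehat X_S$ and affine Kac-Moody algebras}

In this section, $S=\Z_N$ and $q=\chi(1)$ is a primitive $N$-th root of unity. (The proofs in
\cite{GLTW} take $q=e^{2\pi i/N}$.) Let $n$ be the order of $q^2$, so that $n=N$ for $N$ odd
and $n=N/2$ for $N$ even. By (\ref{sigma}) it is enough to treat types $A$, $C$ and $D$.

\subsection{The homomorphism $\theta$}

In $R=M_n(\C[t,t^{-1}])$ take
$$P=\sum_{i=1}^{n-1}E_{i,i+1}+tE_{n,1},\qquad Q=\sum_{i=1}^nq^{2i}E_{i,i}.$$
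They satisfy $P^n=tI$, $Q^n=I$ and $PQ=q^2QP$. Define a linear map
$$\theta:\TT_S\to R,\qquad\theta(A_{r,m})=q^{rm}Q^rP^m .$$
Let $X=C$ or $D$, so that $\epsilon=-1$ or $1$, respectively. Write $i'=n+1-i$ and put
$$J=\sum_{i=1}^n\epsilon^iE_{i',i},\qquad y(t)^*=J\,y(\epsilon^nt)^{T}J^{-1}\quad\text{for }y\in R.$$
Then $J^T=\epsilon^{n+1}J$, and $*$ is the anti-involution of $R$ with
\begin{equation}\label{star-matrix}
(E_{i,j}t^k)^*=\epsilon^{i+j+nk}E_{j',i'}t^k .
\end{equation}

\begin{lem}\label{lem-theta}
The map $\theta$ is a homomorphism of associative algebras with $\theta(x^*)=\theta(x)^*$.
The elements $\theta(A_{r,m})$ with $0\le r<n$ and $m\in\Z$ form a basis of $R$.
\end{lem}

\begin{proof}
From $P^mQ^s=q^{2ms}Q^sP^m$ we get
$\theta(A_{r,m})\theta(A_{s,k})=q^{ms-kr}\theta(A_{r+s,m+k})$, which is (\ref{product}).

By (\ref{star-matrix}), $P^*=\epsilon P$ and $Q^*=q^2Q^{-1}$. This agrees with (\ref{star}) for
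$A_{0,1}$ and $A_{1,0}$, and these two elements generate $\TT_S$ together with their inverses.
Hence $\theta(x^*)=\theta(x)^*$ for all $x$.

The diagonal entries of $Q$ are distinct, so $I,Q,\dots,Q^{n-1}$ is a basis of the span of the
$E_{i,i}$. Moreover $E_{i,i}P^m=E_{i,j}t^k$, where $i+m=j+kn$ and $1\le j\le n$. Thus the
$E_{i,i}P^m$ run exactly once through the standard basis of $R$.
\end{proof}

Put $\mu(a)=-Ja^TJ^{-1}$ for $a\in\gl_n$. The fixed points of $\mu$ are the matrices with
$aJ+Ja^T=0$. They form $\mathfrak o(n,\C)$ if $J$ is symmetric, and $\mathfrak{sp}(n,\C)$ if
$J$ is skew. For $\epsilon=-1$ we have
\begin{equation}\label{diagram}
\mu(E_{i,i+1})=E_{n-i,n+1-i},\qquad\mu(E_{i+1,i})=E_{n+1-i,n-i},\qquad\mu(I)=-I.
\end{equation}
So in this case $\mu$ restricts to the diagram automorphism of $\mathfrak{sl}_n$.

\subsection{The case $S=\Z_{2l+1}$}

Write $\g'(Y)$ for the derived Kac-Moody algebra of type $Y$. We use the loop realization
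\cite[Theorems 7.4 and 8.3]{Kac} in the following form. If $\mathfrak s$ is a
finite-dimensional simple Lie algebra of type $Y$ with a nonzero invariant form, then
$\widehat{\mathfrak s}\cong\g'(Y^{(1)})$. If $\mu$ is a diagram automorphism of order $2$,
then the fixed points of $at^k\mapsto(-1)^k\mu(a)t^k$, $\bk\mapsto\bk$ form $\g'(Y^{(2)})$.
As usual, $B_1$ means $A_1$.

Give $\gl_N$ the trace form, and put $\mathfrak h=\C I$. Let $\hat\tau$ be the automorphism
$at^k\mapsto-(-1)^ka^Tt^k$, $\bk\mapsto\bk$ of $\widehat{\gl}_N$. Then
$\widehat{\mathfrak h}^{\hat\tau}=I\otimes t\,\C[t^2,t^{-2}]\oplus\C\bk$ is a Heisenberg algebra.

\begin{thm}\label{thm-odd}
Let $N=2l+1$ with $l\ge1$. Then
\begin{enumerate}
\item[(1)] $\widehat A_S\cong\widehat{\gl}_N$;
\item[(2)] $\widehat B_S\cong\widehat C_S\cong(\widehat{\gl}_N)^{\hat\tau}\cong
\bigl(\g'(A_{2l}^{(2)})\oplus\widehat{\mathfrak h}^{\hat\tau}\bigr)/\C(\bk,-\bk)$;
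\item[(3)] $\widehat D_S\cong\g'(B_l^{(1)})$.
\end{enumerate}
\end{thm}

\begin{proof}
Here $n=N$, so $\theta$ is an isomorphism by Lemma \ref{lem-theta}. We only have to match the
central terms. Let $F(y)$ be the constant term of ${\rm tr}\,y$, and let $d_t=t\frac{d}{dt}$.
The bracket of $\widehat{\gl}_n=R\oplus\C\bk$ is $[y,z]=yz-zy+F(d_t(y)z)\bk$. Put
$$H=\frac1{2n}\sum_{i=1}^n(n+1-2i)E_{i,i},\qquad\partial=d_t+{\rm ad}\,H .$$
Since $\partial(E_{i,j}t^k)=\bigl(k+\frac{j-i}{n}\bigr)E_{i,j}t^k$, we have $\partial Q=0$ and
$\partial P=P/n$. Hence $\partial\theta=\frac1n\theta d$. Next, $F\theta=nf$. On $A_{r,m}$ with
$m\ne0$ this follows from $F\partial=0$, and on $A_{r,0}$ it says ${\rm tr}\,Q^r=n\delta_{r,0}$
for $r\in\Z_n$. So for $y=\theta(u)$ and $z=\theta(v)$,
$$f(d(u)v)=F(\partial(y)z)=F(d_t(y)z)+F\bigl(H(yz-zy)\bigr).$$
This says exactly that the linear bijection
$$\Theta:\widehat A_S\to\widehat{\gl}_n,\qquad
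\Theta(u)=\theta(u)-F(H\theta(u))\bk,\qquad\Theta(\bc)=\bk,$$
preserves brackets, which proves (1).

By (\ref{star-matrix}), $H^*=-H$ and $F(y^*)=F(y)$, so that $F(Hy^*)=-F(Hy)$. Therefore $\Theta$
carries $\tau_X$ to the automorphism $y\mapsto-y^*$, $\bk\mapsto\bk$. As $n$ is odd, $J$ is
symmetric and this automorphism is
$$\hat\mu:\ at^k\mapsto\epsilon^k\mu(a)t^k,\qquad\bk\mapsto\bk .$$
For $\epsilon=1$ its fixed points form the affine Lie algebra of $\mathfrak o(2l+1,\C)$, which
proves (3).

Let $\epsilon=-1$. The algebra $\widehat{\gl}_n$ is the sum of the commuting $\hat\mu$-stable
ideals $\widehat{\mathfrak{sl}}_n$ and $\widehat{\mathfrak h}$, which meet in $\C\bk$. By
(\ref{diagram}), their fixed points are $\g'(A_{2l}^{(2)})$ and $\widehat{\mathfrak h}^{\hat\tau}$.
Finally, the symmetric matrix $J$ can be written as $gg^T$, and conjugation by $g$ carries
$\hat\tau$ to $\hat\mu$. This proves (2).
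\end{proof}

\subsection{The case $S=\Z_{2l}$}

Now $n=l$. Setting $\theta(\bc)=0$ makes $\theta$ a Lie algebra homomorphism
$\widehat A_S\to L(\gl_l)$.

\begin{thm}\label{thm-even}
Let $N=2l$ with $l\ge1$, and let $X=A$, $C$ or $D$. The kernel of $\theta$ on $\widehat X_S$ is
spanned by $\bc$ and the elements $X_{r+l,m}-(-1)^mX_{r,m}$ for $r,m\in\Z$. The images are
$$\theta(\widehat A_S)=L(\gl_l),\qquad\theta(\widehat D_S)\cong L(\mathfrak o(l,\C)),\qquad
\theta(\widehat C_S)\cong L(\mathfrak{sp}(l,\C))\ \text{ for $l$ even}.$$
For $l$ odd, $\theta(\widehat C_S)$ is the twisted loop algebra
$\{y\in L(\gl_l)\mid y(t)=\mu(y(-t))\}$, with $\mu$ as in (\ref{diagram}).
\end{thm}

\begin{proof}
As $q^l=-1$ and $Q^l=I$, we have $\theta(A_{r+l,m})=(-1)^m\theta(A_{r,m})$. With the basis in
Lemma \ref{lem-theta}, this settles type $A$.

For $X=C,D$ we have $\theta(\tau_Xu)=-\theta(u)^*$. Hence the kernel on $\widehat X_S$ is
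$(1+\tau_X)\ker\theta$, which is the stated span, and the image is $\{y\in R\mid y^*=-y\}$. The
condition $y^*=-y$ reads $y(t)=\mu(y(\epsilon^lt))$. For type $C$ with $l$ odd, this is the
assertion. Otherwise $\epsilon^l=1$, and the image is the loop algebra of the fixed points of
$\mu$. It remains to recall that $J^T=\epsilon^{l+1}J$, so $J$ is symmetric for type $D$ and skew
for type $C$ with $l$ even.
\end{proof}

\begin{rem}\label{rem-compare}
To recover the maps of \cite{GLTW} literally, use the injective algebra homomorphism
$$\iota:R\to R,\qquad E_{i,j}t^k\mapsto E_{i,j}t^{kl+j-i}.$$
Its image is spanned by the $E_{i,j}t^m$ with $m\equiv j-i\pmod l$, and is the algebra denoted
there by $L(\gl_l)^{\bar\eta_1}$. It fixes $Q$ and sends $P$ to $t\cdot(P|_{t=1})$, so
$\iota\theta$ restricts to the maps $\theta_A,\theta_C,\theta_D$ of \cite{GLTW}. If
$\epsilon^l=1$, then $\iota$ commutes with $*$ by (\ref{star-matrix}). It then maps
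$L(\mathfrak k)$ onto $L(\mathfrak k)\cap\iota(R)=L(\mathfrak k)^{\bar\eta_1}$, where
$\mathfrak k$ is the fixed-point algebra of $\mu$. This gives Theorems 5.8 and 5.19 of
\cite{GLTW}, and Theorem 5.15 for even $l$.

For odd $l$, Theorem 5.15 there asserts that $\theta_C$ maps onto $L(\gl_l)^{\bar\eta_1}$. This
fails. The part of the image of degree zero in $t$ is spanned by the traceless matrices
$Q^r-q^{2r}Q^{-r}$, so it does not contain $I$. The kernel given there is correct, and the quotient
is the twisted loop algebra of Theorem \ref{thm-even}.
\end{rem}

\end{document}
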